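\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calB}{\mathcal B}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calV}{\mathcal V}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bv}{\mathbf v}
\newcommand{\bs}{\mathbf s}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\bY}{\mathbf Y}
\newcommand{\G}{\mathsf\Gamma}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
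\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\pr}{pr}

\title[Curvature-dimension inequalities in arbitrary step]{Curvature-dimension inequalities on sub-Riemannian manifolds of arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J35, 53C17, 35H10}
\keywords{Hypoelliptic operators; Sub-Riemannian geometry; Curvature-dimension inequality; Carnot groups}

\begin{document}

\begin{abstract}
We determine which hypoelliptic diffusion operators on a compact equiregular manifold satisfy a generalized curvature-dimension inequality with a positive vertical term, when the auxiliary metric may depend freely on the parameter. The answer is a rank condition for one linear map on the nilpotent approximation. No foliation, metric-preserving complement or restriction on the drift is needed, and the condition holds for examples of every step. On the free Carnot groups of step at least five the inequality fails even for left invariant quadratic forms in derivatives of any order. Up to a divergence, it holds for every bracket-generating sub-Laplacian on a compact manifold.
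\end{abstract}

\maketitle

\section{Introduction}

For the Laplacian $L$ of an $n$-dimensional Riemannian manifold, a lower Ricci bound $\rho$ is equivalent to the inequality $\G_2(f)\geq \frac1n(Lf)^2+\rho\G(f)$ of Bakry and \'Emery \cite{BaEm}. When $L$ is a sub-Laplacian of a sub-Riemannian manifold $(M,\calH,\bh)$, the form $\G_2$ contains derivatives transverse to $\calH$ and no such bound is available. Baudoin and Garofalo \cite{BaGa} compensated for these derivatives by adding a second tensor $\bv^*$ to the co-metric $\bh^*$. The main theorem of Grong and Thalmaier \cite{GrTh} states that
\begin{equation}\tag{$\mathsf{CD}^*$}\label{CDstar}
\G_2^{\bh^*+\ell\bv^*}(f)\geq \frac1n(Lf)^2+\Big(\rho_1-\frac1\ell\Big)\G^{\bh^*}(f)+(\rho_{2,0}+\rho_{2,1}\ell)\G^{\bv^*}(f),\qquad \ell>0,
\end{equation}
when $\calH$ has an integrable, metric-preserving complement $\calV$, the operator $L$ is the sub-Laplacian of $\calV$, and certain tensors are bounded. Contact manifolds were treated in \cite{BaWa}. Baudoin and Yang \cite{BaYa1} have recently dropped the metric-preserving hypothesis, at the price of a further term $-\rho_4\ell^2\G^{\bv^*}(f)$.

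The spectral gap of \cite{GrTh} and the regularization estimates of \cite{BaGa,BaYa1} use a \emph{positive} coefficient in front of $\G^{\bv^*}(f)$ for small $\ell$. In all these works, positivity requires $\calH+[\calH,\calH]=TM$. Wang \cite{Wan} observed that a restriction of this kind is unavoidable if $\bh^*+\bv^*$ is nondegenerate. He introduced a condition with several parameters, which he verified for Grushin operators of higher step and, using indefinite forms, for the Kolmogorov operator. Feng and Li \cite{FeLi} computed curvature tensors for further examples, including the Martinet structure. The inequality of \cite{BaYa1} applies to all Carnot groups, but its vertical term cannot be positive beyond step two. Whether Carnot groups of higher step satisfy the inequality of \cite{BaGa} is recorded as unknown in \cite{BGM}.

We replace $\bh^*+\ell\bv^*$ by an arbitrary family $\bg_\ell^*$ and ask when
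\begin{equation}\tag{$\mathsf{CD}$}\label{CD}
\G_2^{\bg_\ell^*}(f)\geq \frac1N(Lf)^2+\frac{\rho}{\ell}\G^{\bg_\ell^*}(f)-\frac{\kappa}{\ell}\G^{\bh^*}(f),\qquad 0<\ell\leq\ell_0,
\end{equation}
holds with $\rho>0$. For $\bg_\ell^*=\bh^*+\ell\bv^*$ this is the small $\ell$ part of \eqref{CDstar} with $\rho_{2,0}>0$. Let $\frakg=\frakg_1\oplus\dots\oplus\frakg_r$ be the nilpotent approximation at a point, and let $X_1,\dots,X_n$ be an orthonormal basis of $\frakg_1$. For a sub-Laplacian on a compact equiregular manifold, our main theorem says that \eqref{CD} holds for some family if and only if, at every point,
\[
\sum_{i=1}^n(\ad X_i)^2\colon\frakg_{k-2}\to\frakg_k\quad\text{is surjective for all }k\geq3 .
\]
The condition is empty in step two. It holds for all structures of rank two and step three, and for the model filiform groups of every step. The theorem also covers operators with arbitrary drift, and its sufficiency part does not need equiregularity.

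The mechanism can be seen on the Engel group, where $[X_1,X_2]=Z$ and $[X_1,Z]=W$. For $L=X_1^2+X_2^2$ we have $[L,X_2]=2X_1Z-W$. In $\G_2^{\bh^*}$, the last summand produces an error term. Applied to the mixed product $-(X_2f)(Wf)$, the same identity produces the missing square $(Wf)^2$. Mixed terms with a hierarchy of weights are the method of H\'erau \cite{Her} and Villani \cite{Vil} for kinetic equations, put into the $\G_2$-formalism in \cite{Wan,Bau}. There the new directions come from brackets with the drift. Here the double brackets $\sum_i[X_i,[X_i,\,\cdot\,]]$ take over this role, and we prove that nothing else can.

In Section~\ref{sec:Def} we introduce the bracket filtration and the rank condition. Section~\ref{sec:CD} contains the main theorem and two results on what happens without the rank condition: derivatives of higher order do not restore the inequality in general, while a divergence term always does. In Section~\ref{sec:Ex} we derive a gradient estimate and give examples, with explicit constants for the Engel group. Section~\ref{sec:Sum} lists what remains open.

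\subsection{Notations and conventions}
Manifolds are connected and all objects are smooth. For a symmetric tensor $\bs^*$ on $T^*M$, possibly indefinite, we write
\[
\G^{\bs^*}(f)=\bs^*(df,df),\qquad \G_2^{\bs^*}(f)=\tfrac12L\G^{\bs^*}(f)-\bs^*(df,dLf).
\]
If $\bY$ is a finite list of vector fields, then $\bY f$ is the column of their derivatives of $f$, and $|\cdot|$ is the Euclidean norm. The letter $C$ denotes constants independent of $f$, of the point, and of the parameters $\ell$ and $\lambda$.

\section{Sub-Riemannian manifolds and second order operators}\label{sec:Def}

\subsection{The bracket filtration}
Let $(M,\calH,\bh)$ be a sub-Riemannian manifold with $\calH$ of rank $n$. Let $L$ be a second order operator without constant term such that $\frac12L(f^2)-fLf=\G^{\bh^*}(f)$. Since $\calH$ is an orthogonal summand of a trivial bundle, there are horizontal vector fields $X_1,\dots,X_m$ with $\bh^*=\sum_iX_i\otimes X_i$. Then
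\[
L=\sum_{i=1}^mX_i^2+X_0
\]
for some vector field $X_0$. We call $L$ a \emph{sub-Laplacian} if $X_0$ is horizontal. This includes the sub-Laplacians of volume forms and of complements considered in \cite{GrTh}. Sums over $i$ always start at $i=1$. For a vector field $Y$, put
\[
\Lambda Y=\sum_i[X_i,[X_i,Y]]-[X_0,Y].
\]
From $[X^2,Y]=2X[X,Y]-[X,[X,Y]]$ we obtain
\begin{equation}\label{comm}
[L,Y]=2\sum_iX_i[X_i,Y]-\Lambda Y .
\end{equation}

Let $\bY_0$ be the empty list and $\bY_1=(X_1,\dots,X_m)$. Let $\bY_{k+1}$ consist of the brackets $[X_i,Y]$ with $i\geq1$ and $Y\in\bY_k$, and the brackets $[X_0,Y]$ with $Y\in\bY_{k-1}$. Let $\calB$ be the algebra of functions that are bounded together with all iterated derivatives along $X_0,\dots,X_m$. Let $\calF^k$ be the $\calB$-module generated by $\bY_1,\dots,\bY_k$. Then $[X_i,\calF^k]\subseteq\calF^{k+1}$ for $i\geq1$, and $\Lambda\calF^k\subseteq\calF^{k+2}$. We consider two conditions.
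\begin{itemize}
\item[(H)] The functions $\bh(X_i,X_j)$, $i,j\geq1$, belong to $\calB$. For some $r\geq2$, the module $\calF^r$ spans every tangent space and $\calF^{r+2}=\calF^r$.
\item[(R)] For $3\leq k\leq r$ there is a matrix $A_k$ over $\calB$ such that the entries of $\bY_k-A_k\Lambda\bY_{k-2}$ belong to $\calF^{k-1}$.
\end{itemize}
Condition (H) implies $\calF^k=\calF^r$ for all $k\geq r$. If $M$ is compact, or if the $X_i$ are left invariant on a Lie group, then (H) is just H\"ormander's condition that the lists $\bY_k$ span $TM$.

Suppose that $M$ is compact, so that $\calB=C^\infty(M)$. By the Leibniz rule, $\Lambda$ induces $C^\infty(M)$-linear maps $\calF^{k-2}/\calF^{k-3}\to\calF^k/\calF^{k-1}$, and (R) says that they are onto. Another choice of $X_1,\dots,X_m$ changes $X_0$ by a horizontal field and changes neither the modules nor these maps. Hence (R) is intrinsic, and by a partition of unity it can be checked locally.

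\subsection{Regular points}
Let $\calH^k_x=\{Y|_x:Y\in\calF^k\}$. A point is \emph{regular} if near it all $\calH^k$ have constant rank and $\calH^r=TM$ for some $r$. At a regular point $x$, put
\[
\frakg=\frakg_1\oplus\dots\oplus\frakg_r,\qquad \frakg_k=\calH^k_x/\calH^{k-1}_x .
\]
The brackets with $X_i$ induce linear maps $\ad_i\colon\frakg_k\to\frakg_{k+1}$ for $i\geq1$, and $\ad_0\colon\frakg_k\to\frakg_{k+2}$. By construction, $\frakg$ is the smallest subspace that contains $\frakg_1$ and is invariant under these maps. The operator $\Lambda$ induces the map $\sum_i\ad_i^2-\ad_0$, again denoted $\Lambda$, which depends only on $L$. The pointwise form of (R) is
\begin{equation}\tag{R$_x$}\label{Rx}
\Lambda\frakg_{k-2}=\frakg_k\qquad\text{for all }k\geq3.
\end{equation}
If $M$ is compact and all points are regular, then (R) is equivalent to \eqref{Rx} at every point, since a surjective bundle map has a right inverse. For a sub-Laplacian, $\frakg$ is the usual nilpotent approximation and $\ad_0=0$.

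\subsection{A Bochner formula}
We use two elementary facts. The first follows from $L(uv)=uLv+vLu+2\sum_i(X_iu)(X_iv)$.

\begin{lemma}\label{lem:Bochner}
If $\G^{\bs^*}(f)=\phi\,(Yf)(Zf)$ for a function $\phi$ and vector fields $Y,Z$, then
\begin{align*}
\G_2^{\bs^*}(f)={}&\phi\Big(\sum_i(X_iYf)(X_iZf)+\tfrac12(Yf)[L,Z]f+\tfrac12(Zf)[L,Y]f\Big)\\
&+\sum_i(X_i\phi)\big((X_iYf)(Zf)+(Yf)(X_iZf)\big)+\tfrac12(L\phi)(Yf)(Zf).
\end{align*}
\end{lemma}

\begin{lemma}\label{lem:jets}
Let $Y_1,\dots,Y_d$ be a frame near $x$ with $Y_i=X_i$ for $i\leq n$. Given $\xi\in T_x^*M$ and numbers $\eta_{i\alpha}$, there is a function $f$ with $df|_x=\xi$ and $X_iY_\alpha f(x)=\eta_{i\alpha}$ if and only if $\eta_{ij}-\eta_{ji}=\xi([X_i,X_j])$ for all $i,j\leq n$.
\end{lemma}

\begin{proof}
Adding to $f$ a function with a critical point at $x$ changes $(Y_\alpha Y_\beta f(x))$ by an arbitrary symmetric matrix.
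\end{proof}

\section{The rank condition and the curvature-dimension inequality}\label{sec:CD}

\subsection{A generalized curvature-dimension inequality}

\begin{definition}\label{def:CD}
We say that $L$ satisfies \eqref{CD} if that inequality holds for all $f\in C^\infty(M)$, with constants $\rho,\kappa,\ell_0>0$ and $0<N\leq\infty$, for some family of symmetric tensors $\bg_\ell^*\geq\frac12\bh^*$ that is locally bounded uniformly in $\ell$.
\end{definition}

We do not ask that $\bg_\ell^*$ be nondegenerate or continuous in $\ell$, and we impose no bounds on its derivatives. If \eqref{CDstar} holds with $\rho_{2,0}>0$, then so does \eqref{CD}, with $\rho=\rho_{2,0}/2$, $\kappa=1+\rho+|\rho_1|$ and $\ell_0$ small. The same applies to the inequalities of \cite{BaGa,BaYa1} when their constant $\rho_2$ is positive.

\begin{theorem}\label{th:CD}
\begin{enumerate}[\rm(a)]
\item Assume {\rm(H)} and {\rm(R)}. Then $L$ satisfies \eqref{CD} with $N=\infty$ and Riemannian co-metrics of the form
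\[
\bg_\ell^*=\bh^*+\ell\bv_1^*+\dots+\ell^{r-1}\bv_{r-1}^* .
\]
If $X_0\in\calF^1$, then any $N>n$ can be prescribed. For $L=\sum_iX_i^2$ on a Carnot group, the inequality holds for all $\ell>0$.
\item If $L$ satisfies \eqref{CD}, then \eqref{Rx} holds at every regular point.
\end{enumerate}
In particular, if $M$ is compact and all points are regular, or if $L=\sum_iX_i^2$ on a Carnot group, then \eqref{CD} holds if and only if \eqref{Rx} holds at every point.
\end{theorem}

For a sub-Laplacian, the map $\Lambda\colon\frakg_1\to\frakg_3$ is the leading part of the divergence of the curvature of $\calH$. In \cite{GrTh} this divergence measures the failure of the Yang--Mills condition and is estimated as an error. In step three it is the only possible source of positivity. The proof of (b) also answers the question recorded in \cite{BGM}, extending Wang's observation to degenerate $\bv^*$.

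\begin{corollary}\label{cor:pencil}
If \eqref{CDstar} holds with $\rho_{2,0}>0$ for some $\bv^*\geq0$, then $\calH^2=TM$ at every regular point. Hence no Carnot group of step at least three satisfies the inequality of \cite{BaGa}, for any $\bv^*$.
\end{corollary}

Theorem~\ref{th:CD}~(b) concerns forms in $df$. One might hope to reach every step with higher derivatives of $f$. This is not possible.

\begin{theorem}\label{th:Higher}
Let $L=\sum_iX_i^2$ on the free Carnot group with $n\geq2$ generators and step $r\geq5$. Let $Q(f,g)=\sum_\alpha(D_\alpha f)(D_\alpha g)$ be a finite sum, where the $D_\alpha$ are left invariant differential operators of any order. Assume that $Q(f,f)\geq c\,\G^{\bh^*}(f)$ for some $c>0$. Then there are no constants $\rho,\kappa>0$ such that
\[
\tfrac12LQ(f,f)-Q(f,Lf)\geq\rho\,Q(f,f)-\kappa\,\G^{\bh^*}(f)\qquad\text{for all }f.
\]
\end{theorem}

On the other hand, the obstruction disappears after integration.

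\begin{theorem}\label{th:Div}
Let $M$ be compact with a volume density, let $\calH$ be bracket-generating, and let $L$ be a sub-Laplacian. For every $N>n$ there are Riemannian co-metrics $\bg_\ell^*=\bh^*+\sum_{k=1}^{r-1}\ell^k\bv_k^*$, and vector fields $J_\ell(f)$ depending pointwise and quadratically on $df$, such that \eqref{CD} holds with $\G_2^{\bg_\ell^*}(f)+\dv J_\ell(f)$ on the left. In particular, \eqref{CD} holds after integration over $M$.
\end{theorem}

\begin{remark}\label{re:large}
Unlike \eqref{CDstar}, inequality \eqref{CD} is restricted to bounded $\ell$. Without the hypothesis of \cite{GrTh}, this restriction is needed already in step two. Let $\bv^*=\sum_sV_s\otimes V_s$ be the co-metric of a complement $\calV$. If \eqref{CDstar} holds for all $\ell$, then $\G_2^{\bv^*}\geq\rho_{2,1}\G^{\bv^*}$. In a local orthonormal frame, add a symmetric matrix $(\sigma_{ij})$ to $(X_iX_jf(x))$, keeping $df$ and $X_iV_sf$ fixed at $x$. By \eqref{comm}, this changes $\G_2^{\bv^*}(f)$ by
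\[
2\sum_{i,j,s}\sigma_{ij}\,(V_sf)\,\bh(\pr_\calH[X_i,V_s],X_j).
\]
This expression must vanish, which says that $\calV$ is metric-preserving.
\end{remark}

\subsection{A convenient choice of weights}\label{sec:weights}
Assume (H) and let $0<\ell\leq1$. For $1\leq k\leq r$, define $\bd_k^*$ by $\G^{\bd_k^*}(f)=|\bY_kf|^2$, so that $\bd_1^*=\bh^*$. Put
\[
u_k=\ell^{k/2-1}|\bY_kf|,\qquad w_k=\ell^{(k-1)/2}\Big(\sum_i|X_i\bY_kf|^2\Big)^{1/2},\qquad S=\sum_{k=1}^r(u_k+w_k),
\]
and $u_k=w_k=0$ for $k>r$. Expanding a fixed $Y\in\calF^k$ in the generators gives
\begin{equation}\label{module}
\ell^{k/2-1}|Yf|\leq C(u_k+\sqrt\ell\,S),\qquad \ell^{(k-1)/2}|X_iYf|\leq C(w_k+\sqrt\ell\,S).
\end{equation}
Together with \eqref{comm}, this gives
\begin{equation}\label{commest}
\begin{aligned}
\ell^{k/2}\big|[L,\bY_k]f+\Lambda\bY_kf\big|&\leq C(w_{k+1}+\sqrt\ell\,S),\\
\ell^{k/2}|\Lambda\bY_kf|&\leq C(u_{k+2}+\sqrt\ell\,S).
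\end{aligned}
\end{equation}
By Lemma~\ref{lem:Bochner}, it follows that
\begin{equation}\label{diag}
\ell^{k-1}\G_2^{\bd_k^*}(f)\geq w_k^2-Cu_k(w_{k+1}+u_{k+2})-C\sqrt\ell\,S^2 .
\end{equation}

For a parameter $\lambda\geq1$, define
\[
a_k=\lambda^{2(k-1)^2},\qquad b_k=\lambda^{2(k-2)^2-1},\qquad \calE=\sum_{k=1}^r(a_kw_k^2+b_ku_k^2).
\]

\begin{lemma}\label{lem:absorb}
For $3\leq k\leq r$, let $T_k$ be quantities independent of $\lambda$ that satisfy $T_k\geq u_k^2-Ce_k-C\sqrt\ell\,S^2$, where
\begin{align*}
e_k={}&w_kw_{k-2}+u_kw_{k-1}+u_{k-2}w_{k+1}+u_{k-2}u_{k+2}\\
&+u_{k-1}w_k+u_{k-1}u_{k+1}+u_1u_{2k-1}.
\end{align*}
Let $0<\delta<1$. For every sufficiently large $\lambda$ there is $\ell_0\in(0,1]$ such that, for $\ell\leq\ell_0$,
\[
\sum_{k=1}^ra_k\ell^{k-1}\G_2^{\bd_k^*}(f)+\sum_{k=3}^rb_kT_k\geq(1-\delta)\calE-\frac\lambda\ell\G^{\bh^*}(f).
\]
\end{lemma}

\begin{proof}
The positive terms in \eqref{diag} and in the bounds for $T_k$ add up to $\calE-b_1u_1^2-b_2u_2^2$. We have $b_1u_1^2=\lambda\ell^{-1}\G^{\bh^*}(f)$. Since $\bY_2$ consists of the $[X_i,X_j]$, we have $u_2\leq2w_1$, and so $b_2u_2^2\leq4\lambda^{-1}\calE$.

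Insert $u_j\leq(\calE/b_j)^{1/2}$ and $w_j\leq(\calE/a_j)^{1/2}$ in the error terms. Each product below is then at most $\lambda^{-\nu/2}\calE$, with the indicated $\nu$:
\[
\begin{array}{c|ccccc}
&a_ku_kw_{k+1}&a_ku_ku_{k+2}&b_kw_kw_{k-2}&b_ku_kw_{k-1}&b_ku_{k-2}w_{k+1}\\\hline
\nu&3&2&6&1&17
\end{array}
\]
\[
\begin{array}{c|cccc}
&b_ku_{k-2}u_{k+2}&b_ku_{k-1}w_k&b_ku_{k-1}u_{k+1}&b_ku_1u_{2k-1}\\\hline
\nu&16&5&4&4(k-1)^2
\end{array}
\]
For instance, the first entry expresses $a_k^2/(b_ka_{k+1})=\lambda^{-3}$. The total error is at most $(C\lambda^{-1/2}+C_\lambda\sqrt\ell)\calE$, where $C_\lambda$ depends on $\lambda$. Choose first $\lambda$ and then $\ell_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:CD}~(a)}\label{sec:proofa}
With $A_k$ as in (R), define $\bm_k^*$ by
\[
\G^{\bm_k^*}(f)=-2\langle\bY_kf,A_k\bY_{k-2}f\rangle,\qquad 3\leq k\leq r,
\]
and put
\begin{equation}\label{metric}
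\bg_\ell^*=\sum_{k=1}^ra_k\ell^{k-1}\bd_k^*+\sum_{k=3}^rb_k\ell^{k-2}\bm_k^* .
\end{equation}
This is a polynomial in $\ell$ of the stated form. We have $\ell^{k-3}|\G^{\bm_k^*}(f)|\leq Cu_ku_{k-2}$ and $b_k^2=\lambda^{-6}a_ka_{k-2}$. So for large $\lambda$, the absolute values of the mixed terms in $\ell^{-1}\G^{\bg_\ell^*}(f)$ add up to at most $\frac12\sum_ka_ku_k^2$. Hence
\begin{equation}\label{compare}
\frac12\sum_{k=1}^ra_ku_k^2\leq\frac1\ell\G^{\bg_\ell^*}(f)\leq2\sum_{k=1}^ra_ku_k^2 .
\end{equation}
In particular, $\bg_\ell^*$ is positive definite and $\bg_\ell^*\geq\frac12\bh^*$.

Let $T_k=\ell^{k-2}\G_2^{\bm_k^*}(f)$. We apply Lemma~\ref{lem:Bochner}. The terms containing derivatives of $A_k$ are bounded by $C(\sqrt\ell\,w_ku_{k-2}+\sqrt\ell\,u_kw_{k-2}+\ell u_ku_{k-2})$. Therefore
\begin{align*}
T_k\geq{}&-\ell^{k-2}\langle\bY_kf,A_k[L,\bY_{k-2}]f\rangle-\ell^{k-2}\langle[L,\bY_k]f,A_k\bY_{k-2}f\rangle\\
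&-Cw_kw_{k-2}-C\sqrt\ell\,S^2 .
\end{align*}
By \eqref{commest}, the second term is at least $-Cu_{k-2}(w_{k+1}+u_{k+2})-C\sqrt\ell\,S^2$. The first term is at least
\[
\ell^{k-2}\langle\bY_kf,A_k\Lambda\bY_{k-2}f\rangle-Cu_kw_{k-1}-C\sqrt\ell\,S^2 .
\]
By (R) and \eqref{module}, the scalar product here contributes at least $u_k^2-C\sqrt\ell\,S^2$. So Lemma~\ref{lem:absorb} applies.

Since $a_k/b_k=\lambda^{4k-5}$, Lemma~\ref{lem:absorb} and \eqref{compare} give
\begin{equation}\label{almost}
\G_2^{\bg_\ell^*}(f)\geq(1-\delta)w_1^2+\frac\rho\ell\G^{\bg_\ell^*}(f)-\frac\lambda\ell\G^{\bh^*}(f),\qquad \rho=\tfrac12(1-\delta)\lambda^{5-4r}.
\end{equation}
This is \eqref{CD} with $N=\infty$.

Now let $X_0\in\calF^1$. The matrix $\pi_{ij}=\bh(X_i,X_j)$ is an orthogonal projection of rank $n$, and $X_i=\sum_j\pi_{ij}X_j$. Thus $L-\sum_{i,j}\pi_{ij}X_iX_j\in\calF^1$, and
\[
(Lf)^2\leq(1+\delta)\,n\,w_1^2+C_\delta\G^{\bh^*}(f).
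\]
Given $N>n$, choose $\delta$ with $(1+\delta)n\leq(1-\delta)N$. Then \eqref{almost} gives \eqref{CD} with a larger $\kappa$.

On a Carnot group we can take $A_k$ constant, with $\bY_k=A_k\Lambda\bY_{k-2}$. Composing $f$ with the dilation by $s$ then turns \eqref{CD} for $\ell$ into \eqref{CD} for $s^2\ell$. So it holds for all $\ell>0$.\qed

\subsection{Proof of Theorem~\ref{th:Div}}
Since $X_0$ is horizontal, we can omit the brackets with $X_0$ from the lists $\bY_k$ without changing the modules $\calF^k$. Section~\ref{sec:weights} remains valid. By the Jacobi identity, $[\calF^j,\calF^k]\subseteq\calF^{j+k}$.

For $k\geq3$, each member of $\bY_k$ has the form $W=[X,Z]$ with $X\in\bY_1$ and $Z\in\bY_{k-1}$. Define
\[
J_W=(Zf)(Wf)X-(Xf)(Wf)Z+(Xf)(Zf)W .
\]
The following identity is a pointwise form of the integration by parts in Kohn's proof of H\"ormander's theorem \cite{Koh}. For integrated Bochner formulas in step two, see \cite{BeGr}. Differentiating, we find
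\begin{align*}
\dv J_W={}&(Wf)^2+(Zf)\big(2XWf-[X,W]f\big)+(Xf)[W,Z]f\\
&+(Zf)(Wf)\dv X-(Xf)(Wf)\dv Z+(Xf)(Zf)\dv W .
\end{align*}
Let $T_k=\ell^{k-2}\sum_{W\in\bY_k}\dv J_W$. By \eqref{module},
\[
T_k\geq u_k^2-C(u_{k-1}w_k+u_{k-1}u_{k+1}+u_1u_{2k-1})-C\sqrt\ell\,S^2 .
\]
Put $\bg_\ell^*=\sum_{k=1}^ra_k\ell^{k-1}\bd_k^*$ and $J_\ell(f)=\sum_{k=3}^rb_k\ell^{k-2}\sum_{W\in\bY_k}J_W$. Then \eqref{compare} holds, and Lemma~\ref{lem:absorb} gives \eqref{almost} with $\dv J_\ell(f)$ added on the left. The dimension term is obtained as in Section~\ref{sec:proofa}.\qed

\subsection{Proof of Theorem~\ref{th:CD}~(b)}\label{sec:proofb}
Fix a regular point $x_0$. Near it, write $L$ in terms of an orthonormal frame $X_1,\dots,X_n$ of $\calH$. Extend this to a frame $Y_1,\dots,Y_d$ of $TM$ with weights $|\alpha|\in\{1,\dots,r\}$, so that the $Y_\alpha$ with $|\alpha|\leq k$ span $\calH^k$. Their classes form a basis of the space $\frakg$ at $x_0$.

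For $\xi\in\frakg^*$, write $\xi_\alpha=\xi(Y_\alpha)$ and $|\xi|_1^2=\sum_{i\leq n}\xi_i^2$. We call $(\xi,\eta)=(\xi,\eta_1,\dots,\eta_n)\in(\frakg^*)^{n+1}$ \emph{admissible} if
\[
\eta_i(X_j)-\eta_j(X_i)=\xi(\ad_iX_j)\qquad\text{for all }i,j .
\]
Every $\xi$ is part of an admissible pair: take $\eta_i\in\frakg_1^*$ with $\eta_i(X_j)=\frac12\xi(\ad_iX_j)$. We first reduce \eqref{CD} to an inequality with constant coefficients.

\begin{lemma}\label{lem:freeze}
If $L$ satisfies \eqref{CD}, then there are a number $\theta\geq0$ and a nonzero symmetric form $q$ on $\frakg^*$, with $q(\xi,\xi)\geq\frac\theta2|\xi|_1^2$, such that all admissible pairs satisfy
\begin{equation}\label{frozen}
\sum_iq(\eta_i,\eta_i)+q\Big(\xi,\,2\sum_i\eta_i\circ\ad_i-\xi\circ\Lambda\Big)\geq\rho\,q(\xi,\xi)-\kappa\theta|\xi|_1^2 .
\end{equation}
\end{lemma}

\begin{proof}
Write
\[
\bg_\ell^*=\sum_{\alpha,\beta}\ell^{(|\alpha|+|\beta|)/2-1}q_\ell^{\alpha\beta}\,Y_\alpha\otimes Y_\beta .
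\]
By Definition~\ref{def:CD}, $q_\ell(\xi,\xi)\geq\frac12|\xi|_1^2$ and $\tr q_\ell\leq C\ell^{1-r}$ near $x_0$. Positivity also gives $|q_\ell^{\alpha\beta}|\leq\tr q_\ell$.

Fix an admissible pair, and write $[X_i,X_j]=\sum_{|\gamma|\leq2}c_{ij}^\gamma Y_\gamma$. Define $\tilde\eta_{i\alpha}=\eta_i(Y_\alpha)$ for $\alpha>n$, and
\[
\tilde\eta_{ij}(x,\ell)=\tfrac12\big(\eta_i(X_j)+\eta_j(X_i)\big)+\tfrac12\sum_{|\gamma|\leq2}c_{ij}^\gamma(x)\,\ell^{1-|\gamma|/2}\xi_\gamma .
\]
These functions are bounded in $C^1$, uniformly in $\ell\leq1$. They tend to $\eta_i(Y_\alpha)$ as $(x,\ell)\to(x_0,0)$. By Lemma~\ref{lem:jets}, for each $x$ and $\ell$ there is a function $f$ with
\[
Y_\alpha f(x)=\ell^{1-|\alpha|/2}\xi_\alpha,\qquad X_iY_\alpha f(x)=\ell^{(1-|\alpha|)/2}\tilde\eta_{i\alpha}(x,\ell).
\]
Put $\omega_\alpha(x,\ell)=\ell^{|\alpha|/2}[L,Y_\alpha]f(x)$, and expand \eqref{comm} in the frame. We have $[X_i,Y_\alpha]\in\calH^{|\alpha|+1}$ and $\Lambda Y_\alpha\in\calH^{|\alpha|+2}$. So $\omega_\alpha$ is a polynomial in $\sqrt\ell$ with smooth coefficients, and
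\[
\omega_\alpha(x_0,0)=2\sum_i\eta_i(\ad_iY_\alpha)-\xi(\Lambda Y_\alpha).
\]
By Lemma~\ref{lem:Bochner}, inequality \eqref{CD} for $f$ at $x$ implies
\begin{equation}\label{rescaled}
\begin{aligned}
\sum_iq_\ell(\tilde\eta_i,\tilde\eta_i)+q_\ell(\xi,\omega)+2\sqrt\ell\sum_i(X_iq_\ell)(\xi,\tilde\eta_i)&+\frac\ell2(Lq_\ell)(\xi,\xi)\\
&\geq\rho\,q_\ell(\xi,\xi)-\kappa|\xi|_1^2 .
\end{aligned}
\end{equation}
Here $X_i$ and $L$ act on the entries of the matrix $q_\ell$.

Take coordinates centered at $x_0$, and a cutoff function $0\leq\chi\leq1$ of small support that equals $1$ near $0$. Put
\[
\chi_\ell=\chi\exp(-\ell^{-1/4}|x|^2),\qquad \mu_\ell=\int\chi_\ell\tr q_\ell\,dx .
\]
Then $\mu_\ell\geq\frac12\int\chi_\ell\,dx\geq c\,\ell^{d/8}$ for some $c>0$. Outside any fixed neighborhood of $0$, the function $\chi_\ell$ and its derivatives are $O(\ell^j)$ for every $j$. Since $\tr q_\ell\leq C\ell^{1-r}$, that region contributes $o(\mu_\ell)$ to all integrals below. Where $\chi=1$, the derivatives of $\chi_\ell$ of order $j\leq2$ are at most $C\ell^{-j/4}\chi_\ell$.

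Multiply \eqref{rescaled} by $\chi_\ell/\mu_\ell$ and integrate. After integration by parts, the third and fourth terms are $O(\ell^{1/4})$ and $O(\ell^{1/2})$. Along a sequence $\ell\to0$, chosen independently of $(\xi,\eta)$, the limits
\[
q=\lim\frac1{\mu_\ell}\int\chi_\ell\,q_\ell\,dx,\qquad\theta=\lim\frac1{\mu_\ell}\int\chi_\ell\,dx
\]
exist, and $\tr q=1$. The probability measures $\mu_\ell^{-1}\chi_\ell\tr q_\ell\,dx$ concentrate at $x_0$. So $\tilde\eta$ and $\omega$ can be replaced by their values at $(x_0,0)$, and \eqref{frozen} follows.
\end{proof}

We finish the proof in three steps. Let $K$ be the kernel of the positive semi-definite form $q$.

\emph{Step 1: $\theta>0$.} Suppose that $\theta=0$. Let $k$ be minimal with $\frakg_k^*\not\subseteq K$, and take $\xi\in\frakg_k^*\setminus K$. Define $\eta_i\in\frakg_1^*$ by $\eta_i(X_j)=\frac12\xi(\ad_iX_j)$. These vanish unless $k=2$, so in every case $\eta_i\in K$. Also $\eta_i\circ\ad_i=0$ and $\xi\circ\Lambda\in\frakg_{k-2}^*\subseteq K$. The left side of \eqref{frozen} is zero and the right side is positive, a contradiction.

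\emph{Step 2: $K=0$.} Let $\zeta\in K$. By Step 1, $\zeta$ vanishes on $\frakg_1$. Replacing one $\eta_j$ by $\eta_j+t\zeta$ therefore preserves admissibility, and it changes \eqref{frozen} only by the term $2t\,q(\xi,\zeta\circ\ad_j)$. Since $t$ and $\xi$ are arbitrary, $\zeta\circ\ad_j\in K$ for $j\geq1$.

In particular $\zeta(\ad_iX_j)=0$, so replacing $\xi$ by $\xi+t\zeta$ also preserves admissibility. This changes \eqref{frozen} only by the term $-t\,q(\xi,\zeta\circ\Lambda)$, so $\zeta\circ\Lambda\in K$. The annihilator of $K$ thus contains $\frakg_1$ and is invariant under $\ad_0,\dots,\ad_n$. It is therefore all of $\frakg$.

\emph{Step 3.} Let $k\geq3$ and $\xi\in\frakg_k^*\setminus\{0\}$. The pair $(\xi,0)$ is admissible, so
\begin{equation}\label{mixed}
-q(\xi,\xi\circ\Lambda)\geq\rho\,q(\xi,\xi)>0 .
\end{equation}
Hence $\xi\circ\Lambda\neq0$, which is \eqref{Rx}.\qed

\begin{remark}
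By \eqref{mixed}, a nonzero layer $\frakg_k^*$ with $k\geq3$ is never $q$-orthogonal to $\frakg_{k-2}^*$. So the mixed terms in \eqref{metric} cannot be avoided.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:pencil}]
Let $\xi\in T_x^*M$ vanish on $\calH^2_x$. By Lemma~\ref{lem:jets}, there is $f$ with $df|_x=\xi$ and all $X_iX_jf(x)=0$. Then $\G^{\bh^*}(f)=\G_2^{\bh^*}(f)=0$ at $x$. As in \cite{Wan}, letting $\ell\to0$ in \eqref{CDstar} gives $\bv^*(\xi,\xi)=0$. For $\bg_\ell^*=\bh^*+\ell\bv^*$, it follows that $q_\ell^{\alpha\alpha}=0$ whenever $|\alpha|\geq3$. Since $q$ is positive definite by Step 2, there is no such $\alpha$. The argument does not depend on the constant in front of $1/\ell$, so it covers the inequality of \cite{BaGa}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Higher}}
Suppose that the inequality holds. Let $U=\bigoplus_kU_k$ be the algebra of left invariant differential operators, graded by homogeneous degree. We may assume that the $D_\alpha$ are linearly independent. Let $E$ be their span, and write $\frakg_1E=\sum_iX_iE$.

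On any finite-dimensional subspace of $U$, every linear functional $\phi$ has the form $D\mapsto Df(e)$ for some $f$. So $Q\geq c\,\G^{\bh^*}$ gives $\frakg_1\subseteq E$, and for all $\phi\in U^*$,
\[
\sum_{i,\alpha}\phi(X_iD_\alpha)^2+\sum_\alpha\phi(D_\alpha)\,\phi([L,D_\alpha])\geq\rho\sum_\alpha\phi(D_\alpha)^2-\kappa\sum_i\phi(X_i)^2 .
\]
If $\psi$ vanishes on $E+\frakg_1E$, then replacing $\phi$ by $\phi+t\psi$ only adds the term $t\sum_\alpha\phi(D_\alpha)\psi([L,D_\alpha])$. Hence $\psi$ vanishes on $[L,E]$. If $\phi$ vanishes on $\frakg_1+\frakg_1E+[L,E]$, then the inequality shows that it vanishes on $E$. Thus
\[
[L,E]\subseteq E+\frakg_1E,\qquad E\subseteq\frakg_1+\frakg_1E+[L,E].
\]
Let $E_k$ be the projection of $E$ to $U_k$. Only finitely many $E_k$ are nonzero, and
\begin{equation}\label{graded}
[L,E_k]\subseteq E_{k+2}+\frakg_1E_{k+1},\qquad E_k\subseteq\frakg_1E_{k-1}+[L,E_{k-2}],
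\end{equation}
the second inclusion for $k\geq2$.

We test \eqref{graded} in a representation on the rational functions $\mathbb C(z)$. Put
\[
p=(z^2-1)(z^2-4),\qquad T=\frac d{dz}+\frac{1-p'/2}{p}.
\]
Every bracket of length $k\geq2$ in $T$ and $p$ is multiplication by a multiple of $p^{(k-1)}$, and so it vanishes for $k\geq6$. Hence
\[
X_1\mapsto\tfrac12(T+p),\qquad X_2\mapsto\tfrac1{2\sqrt{-1}}(T-p),\qquad X_j\mapsto0\quad(j\geq3)
\]
defines a representation of $U$. In it, $L$ acts as $\frac12(Tp+pT)=p\frac d{dz}+1$. In particular, $[L,D]\cdot1=p\,(D\cdot1)'$ for all $D\in U$. Let $F_k$ be the complex span of $E_k\cdot1$. Then \eqref{graded} gives
\begin{align}
pF_k'&\subseteq F_{k+2}+TF_{k+1}+pF_{k+1},\label{closed}\\
F_k&\subseteq TF_{k-1}+pF_{k-1}+pF_{k-2}'\qquad(k\geq2).\label{observed}
\end{align}

We claim that no nontrivial combination of $1/p$, $1/p^2$ and $z/p^2$ has all residues zero. By parity, $z/p^2$ can be treated separately, and its residue at $1$ is $1/27$. The residues of $1/p$ and $1/p^2$ at $(1,2)$ are $(-\frac16,\frac1{12})$ and $(\frac1{108},-\frac{19}{864})$, which are not proportional. This proves the claim.

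Since $p\in F_1$, there is a largest $s$ with $F_s\neq0$. By \eqref{closed}, $F_s=\mathbb C$, and so $s\geq2$. For $g\in F_{s-1}$, inclusion \eqref{closed} gives
\[
g'=c_1\Big(\frac1{p^2}+\frac12\Big(\frac1p\Big)'\Big)+c_2
\]
with constants $c_1,c_2$. Taking residues shows that $c_1=0$. So $F_{s-1}$ consists of affine functions.

By \eqref{observed}, we can write $1=Tg+p\tilde g+pR'$ with $g,\tilde g$ affine and $R$ rational. Dividing by $p$, we obtain
\[
\frac{1-g'/2}{p}-\frac g{p^2}=\tilde g+\Big(R+\frac g{2p}\Big)' .
\]
The right side has no residues. By the claim, $g=0$ and $1-g'/2=0$, a contradiction.\qed

\section{Gradient estimates and examples}\label{sec:Ex}

\subsection{The curvature-dimension inequality and a reverse Poincar\'e inequality}
We check that \eqref{CD} gives short time regularization in the same way as \eqref{CDstar}. The argument is the semigroup interpolation of \cite{BaGa,Wan}.

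\begin{proposition}\label{prop:Rev}
Let $M$ be compact and assume {\rm(H)} and {\rm(R)}. Let $\bg_\ell^*,N,\rho,\kappa,\ell_0$ be as constructed in Section~\ref{sec:proofa}. Put $P_t=e^{tL}$ and $\tau=2\rho/(4r-3)$. Then for $f\in C^\infty(M)$ and $0<t\leq\ell_0/\tau$,
\[
\G^{\bg_{\tau t}^*}(P_tf)+\frac tN(LP_tf)^2\leq\frac\kappa{\tau t}\big(P_tf^2-(P_tf)^2\big).
\]
\end{proposition}

\begin{proof}
The estimate leading to \eqref{compare} shows that $\ell\,\partial_\ell\bg_\ell^*\leq4(r-1)\bg_\ell^*$. Put $\ell=\tau(t-s)$, $f_s=P_{t-s}f$ and $\Phi(s)=P_s\big(\ell\,\G^{\bg_\ell^*}(f_s)\big)$. By \eqref{CD} and Jensen's inequality,
\begin{align*}
\Phi'(s)&\geq P_s\big(2\ell\,\G_2^{\bg_\ell^*}(f_s)-\tau(4r-3)\G^{\bg_\ell^*}(f_s)\big)\\
&\geq\frac{2\tau(t-s)}N(LP_tf)^2-\kappa\frac d{ds}P_s(f_s^2).
\end{align*}
Integrate over $[0,t]$ and use $\Phi(t)=0$.
\end{proof}

This extends the step two estimate of \cite{BaYa1}. By \eqref{compare}, it bounds $|\bY_kP_tf|^2$ by a multiple of $t^{-k}(P_tf^2-(P_tf)^2)$. That rate is classical \cite{KuSt}. Here it is obtained from a pointwise inequality, with constants determined by that inequality.

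\subsection{The Engel group}
Let $X_1,X_2$ be vector fields, and put $Z=[X_1,X_2]$ and $W=[X_1,Z]$. Assume that $[X_2,Z]=[X_1,W]=[X_2,W]=0$. This covers the Engel group and the flat Martinet structure $X_1=\partial_x$, $X_2=\partial_y+\frac12x^2\partial_z$. Let $L=X_1^2+X_2^2$ and
\[
\bv_\ell^*=\ell\,Z\otimes Z+2\big(\ell W-\tfrac14X_2\big)\otimes\big(\ell W-\tfrac14X_2\big).
\]
On the Engel group, $\bv^*_\ell$ is the co-metric of a complement that moves with $\ell$.

\begin{proposition}
For all $\ell>0$,
\[
\G_2^{\bh^*+\bv_\ell^*}(f)\geq\frac12(Lf)^2-\frac4{3\ell}\G^{\bh^*}(f)+\frac1{10\ell}\G^{\bv_\ell^*}(f).
\]
\end{proposition}

\begin{proof}
Replacing $X_i$ by $\sqrt\ell X_i$, we may take $\ell=1$. Put $x_i=X_if$, $x_{ij}=X_iX_jf$, $z=Zf$ and $y=Wf-\frac14x_2$. Put also $z_i=X_iz$ and $y_i=X_iy$. We have
\[
[L,X_1]=-2X_2Z,\quad[L,X_2]=2X_1Z-W,\quad[L,Z]=2X_1W,\quad[L,W]=0 .
\]
By Lemma~\ref{lem:Bochner}, the left side equals
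\[
\sum_{i,j}x_{ij}^2+\sum_i(z_i^2+2y_i^2)-2x_1z_2+\big(x_2-\tfrac12y\big)\big(2z_1-y-\tfrac14x_2\big)+2z\big(y_1+\tfrac14x_{12}\big).
\]
We have $x_{11}^2+x_{22}^2\geq\frac12(Lf)^2$. Since $x_{12}-x_{21}=z$, we also have $x_{12}^2+x_{21}^2+\frac12zx_{12}\geq\frac{23}{32}z^2$. Completing the squares in $z_1,z_2,y_1$ leaves the lower bound
\[
\tfrac12(Lf)^2-x_1^2-\tfrac54x_2^2+\tfrac7{32}z^2+\tfrac14y^2+\tfrac18x_2y .
\]
Finally, use $\frac18|x_2y|\leq\frac5{64}x_2^2+\frac1{20}y^2$ and $\G^{\bv_1^*}(f)=z^2+2y^2$.
\end{proof}

\subsection{Structures that satisfy the rank condition}
In the first three examples, $L$ is any sub-Laplacian on a compact manifold, or the standard one on a Carnot group. The metric $\bh$ is arbitrary, and Theorem~\ref{th:CD} gives \eqref{CD} for every $N>n$.

\begin{example}[Step two]
If $\calH+[\calH,\calH]=TM$, then (R) is empty. No complement of any special kind is needed.
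\end{example}

\begin{example}[Rank two and step three]
Let $X_1,X_2$ be a local orthonormal frame. Modulo $\calF^2$, we have $\Lambda X_1=[X_2,[X_2,X_1]]$ and $\Lambda X_2=[X_1,[X_1,X_2]]$, and these generate $\calF^3$. So (R) holds whenever brackets of length at most three span $TM$. This includes Engel structures, $(2,3,5)$-distributions and Martinet distributions, which are not equiregular.
\end{example}

\begin{example}[Arbitrary step]
Assume that all points are regular, and that each $\frakg$ has an abelian ideal $\mathfrak a=\mathfrak a_1\oplus\frakg_2\oplus\dots\oplus\frakg_r$ of codimension one. Choose an orthonormal basis of $\frakg_1$ with $X_1\perp\mathfrak a_1$. Then $\Lambda=\ad_1^2$ on $\mathfrak a$, and $\ad_1$ maps $\mathfrak a\cap\frakg_k$ onto $\frakg_{k+1}$. So \eqref{Rx} holds. This includes the model filiform groups and the jet spaces $J^k(\mathbb R,\mathbb R^j)$, for all $k$ and $j$.
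\end{example}

\begin{example}[Drift]
For $L=\partial_x^2+x\partial_y$, we have $\frakg_2=0$ and $\Lambda\partial_x=\partial_y$, so (R) holds. The mixed term in \eqref{metric} is then the one used in \cite{Her,Vil}.
\end{example}

\subsection{Structures that do not}

\begin{example}[Free Carnot groups]
Condition \eqref{Rx} forces $\dim\frakg_k\leq\dim\frakg_{k-2}$. With $n\geq3$ free generators, $\dim\frakg_3=(n^3-n)/3>n$. With two, $\dim\frakg_4=3>1=\dim\frakg_2$. So a free Carnot group with $n\geq2$ generators satisfies \eqref{CD} if and only if $r\leq2$ or $(n,r)=(2,3)$.
\end{example}

\begin{example}[Dependence on the metric]
Consider the unipotent upper triangular $4\times4$ matrices. Let $h^{ij}$ be the entries of $\bh^*$ in the basis $E_{12},E_{23},E_{34}$ of $\frakg_1$. Then
\[
\Lambda E_{12}=h^{23}E_{14},\qquad\Lambda E_{23}=-2h^{13}E_{14},\qquad\Lambda E_{34}=h^{12}E_{14}.
\]
So \eqref{CD} holds if and only if this basis is not orthogonal.
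\end{example}

\section{Summary and open questions}\label{sec:Sum}
On compact equiregular manifolds and on Carnot groups, Theorem~\ref{th:CD} decides exactly when a generalized curvature-dimension inequality with a positive vertical term exists. It does not exist for all sub-Laplacians, and Theorem~\ref{th:Higher} shows that left invariant forms of higher order do not change this. Theorem~\ref{th:Div} gives a version that is valid in every step.

We do not know whether (R) is necessary at singular points, or exactly which Carnot groups admit a form of higher order. We have not optimized the constants in \eqref{almost}. For large $\ell$, where the spectral gap of \cite{GrTh} is obtained, our results do not replace \eqref{CDstar}; see Remark~\ref{re:large}. Finally, we do not derive a Li--Yau inequality from \eqref{CD}. Such inequalities have recently been proved in every step by Baudoin and Yang \cite{BaYa2}, by a method that does not use curvature.

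\begin{thebibliography}{99}

\bibitem{BaEm} D.~Bakry and M.~\'Emery, Diffusions hypercontractives, \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math.\ 1123, Springer, 1985, 177--206.

\bibitem{Bau} F.~Baudoin, Bakry--\'Emery meet Villani, \emph{J. Funct. Anal.} 273 (2017), 2275--2291.

\bibitem{BaGa} F.~Baudoin and N.~Garofalo, Curvature-dimension inequalities and Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries, \emph{J. Eur. Math. Soc.} 19 (2017), 151--219.

\bibitem{BGM} F.~Baudoin, M.~Gordina and P.~Mariano, On the Cheng--Yau gradient estimate for Carnot groups and sub-Riemannian manifolds, arXiv:1809.07433.

\bibitem{BaWa} F.~Baudoin and J.~Wang, Curvature dimension inequalities and subelliptic heat kernel gradient bounds on contact manifolds, arXiv:1211.3778.

\bibitem{BaYa1} F.~Baudoin and G.~Yang, Sub-Laplacian generalized curvature dimension inequalities on Riemannian foliations, arXiv:2601.02035.

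\bibitem{BaYa2} F.~Baudoin and G.~Yang, Li--Yau inequalities on Dirichlet spaces, arXiv:2612.09973.

\bibitem{BeGr} S.~M.~Berge and E.~Grong, A Lichnerowicz estimate for the spectral gap of the sub-Laplacian, arXiv:1708.05835.

\bibitem{FeLi} Q.~Feng and W.~Li, Sub-Riemannian Ricci curvature via generalized Gamma $z$ calculus, arXiv:2004.01863.

\bibitem{GrTh} E.~Grong and A.~Thalmaier, Curvature-dimension inequalities on sub-Riemannian manifolds obtained from Riemannian foliations, Part~I, arXiv:1408.6873.

\bibitem{Her} F.~H\'erau, Short and long time behavior of the Fokker--Planck equation in a confining potential and applications, \emph{J. Funct. Anal.} 244 (2007), 95--118.

\bibitem{Koh} J.~J.~Kohn, Pseudo-differential operators and hypoellipticity, \emph{Proc. Sympos. Pure Math.} 23, Amer. Math. Soc., 1973, 61--69.

\bibitem{KuSt} S.~Kusuoka and D.~Stroock, Applications of the Malliavin calculus, Part~III, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 34 (1987), 391--442.

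\bibitem{Vil} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\bibitem{Wan} F.-Y.~Wang, Generalized curvature condition for subelliptic diffusion processes, arXiv:1202.0778.

\end{thebibliography}

\end{document}
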